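\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}(\mathrm{Alb}^{\Gamma})}
\begin{document}
\title{Long time asymptotics of random walks\\
on crystal lattices by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic expansion, due to Ishiwata, Kawabi and Kotani,
of the $n$-step transition probability of a non-symmetric random walk on a crystal lattice.
No eigenvalue or eigenfunction is perturbed. Instead, an induction shows that the $k$-th
Hermite moments of the walk are polynomials in $n$ of degree at most $k/3$, up to
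exponentially small errors, and one telescoping sum turns this into the expansion.
The argument covers arbitrary drift and period, gives all orders uniformly in both endpoints,
and yields the first coefficient explicitly. Its starting identity also gives both
(functional) central limit theorems of the same authors.

\medskip
\noindent{\bf AMS Classification Numbers:} 60J10, 60F05, 60F17, 60G50.

\noindent{\bf Keywords:} Crystal lattice, local central limit theorem, Edgeworth expansion,
Hermite moments, Albanese metric.
\end{abstract}

\section{Introduction}

Let $X=(V,E)$ be a \emph{crystal lattice}: a connected graph on which a group
$\Gamma\cong\Z^d$ acts freely with finite quotient $X_0=(V_0,E_0)$.
Loops and multiple edges are allowed. We write $\pi:X\to X_0$ for the projection.
An oriented edge $e$ runs from $o(e)$ to $t(e)$ and has reverse $\overline e$, and $E_x$
is the set of edges leaving $x$. Fix a $\Gamma$-invariant function $p:E\to[0,1]$ with
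$\sum_{e\in E_x}p(e)=1$ and $p(e)+p(\overline e)>0$. It defines a random walk $\{w_n\}$
on $X$, with transition operator $Lf(x)=\sum_{e\in E_x}p(e)f(t(e))$ and $n$-step
transition probability $p(n,x,y)$.

For symmetric walks, the behavior of $p(n,x,y)$ as $n\to\infty$ was described in geometric terms
by Kotani, Shirai and Sunada \cite{KSS} and by Kotani and Sunada \cite{KS00}.
Ishiwata, Kawabi and Kotani \cite{IKK} removed the symmetry assumption. They proved two kinds
of central limit theorem (CLT), and an asymptotic expansion of $p(n,x,y)$ which sharpens a local
CLT of Sunada. Expansions for walks without drift had been found by Uchiyama \cite{U} and by
Kazami and Uchiyama \cite{KU}. Earlier limit theorems of this type are in \cite{Gui,KrS}.

The usual proof of such an expansion is the spectral method, which goes back to Nagaev
\cite{Nag}; see \cite{FP,MT} for recent uses. One twists $L$ by a character and shows that the
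leading eigenvalue and its eigenfunctions are smooth near the trivial character.
One then computes their derivatives, bounds the rest of the spectrum, treats the distant
characters separately, and applies the Laplace method.

The purpose of this paper is to show that this analysis can be omitted.
We divide the characteristic function of the walk by the Gaussian one and take the Taylor
polynomial of the quotient. Three observations finish the proof.
\begin{enumerate}
\item Cancellation between two endpoints gives a Gaussian bound for the characteristic function
at all frequencies at once (Lemma \ref{gauss}).
\item The Taylor coefficients of degree $k$ are essentially polynomials in $n$ of degree at most
$k/3$ (Lemma \ref{moment}).
\item A telescoping sum bounds the Taylor remainder. The bound wastes a factor $n$, which is
recovered by keeping six more Taylor terms. These never have to be computed.
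\end{enumerate}
The only eigenvalues that occur are those of the fixed stochastic matrix $L$ on $V_0$.

Most ingredients are classical. Hermite moments are the coefficients of the Gram--Charlier series.
For independent summands, their order of growth and the regrouping into an Edgeworth series are
explained by Cram\'er \cite[Chapter 17]{Cr}. Lemma \ref{gauss} adapts the familiar estimate for
aperiodic walks on $\Z^d$ (see \cite{Sp}), and the telescoping is that of Lindeberg's method.
The function $u$ below is the second order corrector of homogenization theory \cite{BLP};
Alexopoulos \cite{Al} used correctors and telescoping for walks on groups.
The closest non-spectral work we know is that of G\"otze and Hipp \cite{GH} on expansions for
weakly dependent sums, and that of Namba \cite{Na} on expansions against smooth test functions
for centered walks on covering graphs. Our contribution is the combination 1--3, which we have not
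seen elsewhere.

Section 2 states the results and Section 3 sets up the notation for the proofs.
Section 4 proves the CLTs. Section 5, which is independent of Section 4, proves the expansion
and computes its first coefficient. Section 6 tests that coefficient on two exactly solvable walks.
No result of \cite{IKK} is used, and we cite that paper by the numbering of its arXiv version.
The letters $C,c$ denote positive constants, not always the same, which do not depend on the time,
the vertices or the frequency.

\section{Statement of the main results}

We always assume that the projected walk on $X_0$ is irreducible. Let $m$ be its invariant
probability, also regarded as a function on $V$, and put $\widetilde m(e)=m(o(e))p(e)$.
Identify $\Gamma\otimes\R$ with $\R^d$. A \emph{periodic realization} is a map
$\Phi:V\to\R^d$ with $\Phi(\sigma x)=\Phi(x)+\sigma$ for $\sigma\in\Gamma$.
Its increment $d\Phi(e)=\Phi(t(e))-\Phi(o(e))$ is a function on $E_0$.
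Since $m$ is invariant, the \emph{asymptotic direction}
\[
\rho=\sum_{e\in E_0}\widetilde m(e)\,d\Phi(e)
\]
does not depend on $\Phi$. It is denoted by $\rho_{\R}(\gamma_p)$ in \cite{IKK}.
The \emph{modified harmonic realization} $\Phi_0$ of \cite{KS06} is the periodic realization,
unique up to translation, with $L\Phi_0-\Phi_0=\rho$. Set
\begin{gather*}
v(e)=d\Phi_0(e)-\rho,\qquad M_n=\Phi_0(w_n)-\Phi_0(w_0)-n\rho,\\
q(s)=\sum_{e\in E_0}\widetilde m(e)\,(s\cdot v(e))^2
=\sum_{e\in E_0}\widetilde m(e)\,(s\cdot d\Phi_0(e))^2-(s\cdot\rho)^2 .
\end{gather*}
The \emph{Albanese metric} $g_0$ is the metric dual to the quadratic form $q$, and $\vol$ is the
$g_0$-volume of $\R^d/\Gamma$. This requires $q$ to be positive definite, which is the case when
the walk on $X$ is irreducible (Subsection 3.1). Let $B$ be the Brownian motion with
$\E e^{i\theta\cdot B_t}=e^{-tq(\theta)/2}$. Whenever $g_0$ is defined, $B$ is the standard
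Brownian motion of $g_0$.

We begin with the CLT of the first kind. In the next two theorems, $f$ is a continuous function
on $\R^d$ vanishing at infinity, and $k_n$ are non-negative integers with $k_n/n\to t$.

\begin{tm}[cf.\ {\cite[Theorems 2.1, 2.2]{IKK}}]\label{clt1}
Uniformly in $x\in V$ and $\xi\in\R^d$,
\[
\E_x f(\xi+n^{-1/2}M_{k_n})\longrightarrow \E f(\xi+B_t).
\]
The polygonal process with value $n^{-1/2}M_k$ at time $k/n$ converges in law to $B$
in $C([0,\infty),\R^d)$.
\end{tm}

For the CLT of the second kind, put $p^*(e)=\widetilde m(\overline e)/m(o(e))$ and
\[
p_\varepsilon=\frac{1+\varepsilon}2\,p+\frac{1-\varepsilon}2\,p^*\qquad(0\le\varepsilon\le1).
\]
A superscript $(\varepsilon)$ marks the objects attached to $p_\varepsilon$. Since $p_0>0$,
the Albanese metric of the symmetric walk $p_0$ is defined, and $B^{(0)}$ is its standard
Brownian motion.

\begin{tm}[cf.\ {\cite[Theorems 2.3, 2.4]{IKK}}]\label{clt2}
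Run the walk with $p_\varepsilon$, where $\varepsilon=n^{-1/2}$, and put
$Y_k=\Phi_0^{(\varepsilon)}(w_k)-\Phi_0^{(\varepsilon)}(w_0)$. Uniformly in $x$ and $\xi$,
\[
\E^{(\varepsilon)}_x f(\xi+n^{-1/2}Y_{k_n})\longrightarrow \E f(\xi+B^{(0)}_t+t\rho).
\]
The polygonal process with value $n^{-1/2}Y_k$ at time $k/n$ converges in law to
$(B^{(0)}_t+t\rho)_{t\ge0}$.
\end{tm}

The semigroup statements of \cite{IKK} follow by taking for $\xi$ the rescaled starting point.

We turn to the main theorem. Suppose that the walk on $X$ is irreducible with period $K$.
Let $\iota(x)\in\Z/K\Z$ be the index of the cyclic class of $x$, so that $p(n,x,y)=0$ unless
\begin{equation}\label{adm}
n\equiv\iota(y)-\iota(x)\pmod K .
\end{equation}
Choose $g_0$-orthonormal coordinates, so that $q(s)=s\cdot s$, and write
\[
x_0=\pi(x),\qquad y_0=\pi(y),\qquad z=\Phi_0(y)-\Phi_0(x)-n\rho .
\]

\begin{tm}\label{main}
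Suppose that the walk on $X$ is irreducible with period $K$. There are real polynomials
$Q_j=Q_j(x_0,y_0;\cdot)$ on $\R^d$, with $Q_0=1$, $\deg Q_j\le3j$ and
$Q_j(-\xi)=(-1)^jQ_j(\xi)$, such that for every $J\ge1$
\begin{equation}\label{all}
(2\pi n)^{d/2}\,\frac{p(n,x,y)}{m(y)}
=K\,\vol\,e^{-|z|^2/2n}\sum_{j=0}^{J-1}\frac{Q_j(z/\sqrt n)}{n^{j/2}}+O(n^{-J/2}),
\end{equation}
uniformly over all $n\ge1$ and $x,y\in V$ satisfying \eqref{adm}.
In particular, uniformly over those with $|z|\le Cn^{1/6}$,
\begin{equation}\label{first}
(2\pi n)^{d/2}\,\frac{p(n,x,y)}{m(y)}
=K\,\vol\,e^{-|z|^2/2n}\Big(1+\frac{a_1(x_0,y_0;z)}{n}\Big)+O(n^{-3/2}),
\end{equation}
where $a_1$ is an affine function of $z$.
\end{tm}

Formula \eqref{first} is \cite[Theorem 2.5]{IKK}, and the case $J=1$ of \eqref{all} contains
Sunada's local CLT. Theorem \ref{a1} gives $a_1$ in closed form.

\section{Preliminaries}

\subsection{Facts on Markov chains}

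We use two textbook facts (see \cite{No,Se}).
\begin{itemize}
\item[(F1)] An irreducible chain of period $K$ on a countable set has a class index $\iota$ with
values in $\Z/K\Z$ such that $p(n,x,y)>0$ implies \eqref{adm}. For fixed $x,y$, the converse holds
for all large $n$.
\item[(F2)] (Perron--Frobenius.) For a finite irreducible stochastic matrix of period $K_0$, the
$K_0$-th roots of unity are simple eigenvalues, and all other eigenvalues have modulus less than
$1$. The invariant probability is unique and positive.
\end{itemize}
We regard $L$ as a $V_0\times V_0$ matrix, functions on $V_0$ as columns, and $m$ as a row.
The norm $\|\cdot\|$ of a matrix is its largest absolute row sum.
Let $\one$ be the constant function $1$ and put $\Pi=\one m$. By (F2), $I-L+\Pi$ is invertible.
The matrix $G=(I-L+\Pi)^{-1}-\Pi$ satisfies
\begin{equation}\label{G}
(I-L)G=I-\Pi,\qquad mG=0 .
\end{equation}
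For any periodic realization $\Phi$, the function $L\Phi-\Phi$ descends to $V_0$ and has mean
$\rho$. Hence, up to translation,
\begin{equation}\label{Phi}
\Phi_0=\Phi+G(L\Phi-\Phi).
\end{equation}

Suppose that the walk on $X$ is irreducible and that $q(s)=0$ for some $s\in\R^d$.
Then $s\cdot v(e)=0$ whenever $p(e)>0$. Summing along a closed path of such edges gives
$s\cdot\rho=0$. Summing along such a path from $x$ to $\sigma x$ then gives $s\cdot\sigma=0$
for every $\sigma\in\Gamma$. So $q$ is positive definite, as claimed in Section 2.

\subsection{The twisted transition matrix}

For $s\in\mathbb C^d$, define the matrix $A=A(s)$ by
\[
Af(x_0)=\sum_{e\in(E_0)_{x_0}}p(e)\,e^{s\cdot v(e)-q(s)/2}f(t(e)).
\]
Let $A=\sum_{k\ge0}A_k$ be its Taylor series, with $A_k$ homogeneous of degree $k$ in $s$.
Thus $A_0=L$. For $\theta\in\R^d$, put $H_\theta=e^{-q(\theta)/2}A(i\theta)$.
Then $\|H_\theta\|\le1$, and lifting paths from $X_0$ to $X$ gives
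\begin{equation}\label{paths}
H_\theta^n(x_0,y_0)=\sum_{\sigma\in\Gamma}p(n,x,\sigma y)\,e^{i\theta\cdot(z+\sigma)} .
\end{equation}

The definition of $\Phi_0$ says that $A_1\one=0$, and that of $q$ says that $mA_2\one=0$.
Put $u=GA_2\one$, which is homogeneous of degree $2$ in $s$.
By \eqref{G}, we have $(I-L)u=A_2\one$ and $mu=0$. Therefore
\begin{equation}\label{key}
A(\one+u)=\one+u+\sum_{k\ge3}r_k,\qquad r_k=A_k\one+A_{k-2}u .
\end{equation}
All three theorems rest on the fact that the error in \eqref{key} starts in degree $3$.

\section{Proof of the CLTs of the first and second kind}

Every $p_\varepsilon$ is irreducible on $X_0$, because $p_\varepsilon\ge p/2$.
The reversed walk $p^*$ has invariant probability $m$ and asymptotic direction $-\rho$.
So $p_\varepsilon$ has invariant probability $m$ and asymptotic direction $\varepsilon\rho$.
The matrix $G^{(\varepsilon)}$ is continuous in $\varepsilon\in[0,1]$. By \eqref{Phi}, so are
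$v^{(\varepsilon)}$, $q^{(\varepsilon)}$ and $u^{(\varepsilon)}$. The constants below are therefore
uniform in $\varepsilon$.

Let $|\theta|\le1$ and $h=\one+u(i\theta)$. By \eqref{key},
$H_\theta h=e^{-q(\theta)/2}h+O(|\theta|^3)$. Since $\|H_\theta\|\le1$, iteration gives
$H_\theta^kh=e^{-kq(\theta)/2}h+O(k|\theta|^3)$. Moreover $h=\one+O(|\theta|^2)$.
Applying this to $p_\varepsilon$, we get
\begin{equation}\label{cf}
\big|\E^{(\varepsilon)}_xe^{i\theta\cdot M_k^{(\varepsilon)}}-e^{-kq^{(\varepsilon)}(\theta)/2}\big|
\le C(|\theta|^2+k|\theta|^3)\qquad(|\theta|\le1).
\end{equation}

\begin{proof}[Proof of Theorems \ref{clt1} and \ref{clt2}]
Let $\varepsilon_n\to\varepsilon$. We prove both assertions of Theorem \ref{clt1} with
$M^{(\varepsilon_n)}$ in place of $M$ and $B^{(\varepsilon)}$ in place of $B$.
The choice $\varepsilon_n=1$ is Theorem \ref{clt1}. The choice $\varepsilon_n=n^{-1/2}$ gives
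Theorem \ref{clt2}, because then $n^{-1/2}Y_k=n^{-1/2}M_k^{(\varepsilon_n)}+(k/n)\rho$ and $f$ is
uniformly continuous.

Replace $\theta$ by $\theta/\sqrt n$ in \eqref{cf}. For each $\theta$, the characteristic function
of $n^{-1/2}M^{(\varepsilon_n)}_{k_n}$ tends to $e^{-tq^{(\varepsilon)}(\theta)/2}$, uniformly in $x$.
Fourier inversion and dominated convergence give the first assertion for Schwartz functions $f$,
and uniform approximation gives it in general.

The same uniformity in $x$ lets us apply the Markov property to successive increments.
Hence the finite dimensional distributions converge; the interpolation only adds $O(n^{-1/2})$.

For tightness, let $S_l$ be a coordinate of $M^{(\varepsilon_n)}_{k+l}-M^{(\varepsilon_n)}_k$.
It is a martingale with bounded increments. Hence $\E S_l^2\le Cl$ and
$\E S_{l+1}^4\le\E S_l^4+C(1+\E S_l^2)$, so that $\E S_l^4\le Cl^2$.
In a time $\tau\le1/n$, the polygonal process $Z$ moves by at most $C\sqrt n\,\tau\le C\sqrt\tau$.
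Cutting $[t,t']$ at its first and last grid points, we obtain $\E|Z_{t'}-Z_t|^4\le C|t'-t|^2$.
For continuous processes starting at $0$, this bound implies tightness by Kolmogorov's criterion
\cite[Problem 2.4.11]{KaS}.
\end{proof}

\section{Asymptotic expansion of the transition probability}

In this section the walk on $X$ is irreducible with period $K$, and $q(s)=s\cdot s$.
Let $K_0$ be the period of the walk on $X_0$.

\subsection{A Gaussian bound}

For $\sigma\in\Gamma$, the difference $\iota(\sigma x)-\iota(x)$ is the same at both ends of any
edge with $p(e)>0$. So it is a constant $\iota(\sigma)$, and $\iota:\Gamma\to\Z/K\Z$ is a
homomorphism. Let $\Gamma_1$ be its kernel. By (F1), the possible return times of the walk on $X_0$
have residues in $\iota(\Gamma)$, and they include all large integers with such residues.
Thus $K_0$ divides $K$, and
\begin{equation}\label{index}
\iota(\Gamma)=K_0\Z/K\Z,\qquad[\Gamma:\Gamma_1]=K/K_0 .
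\end{equation}
In particular, $\iota$ is well defined modulo $K_0$ on $V_0$.
Take a basis $\sigma_1,\dots,\sigma_d$ of $\Gamma_1$ and put
\[
D=\{\theta\in\R^d:\ |\theta\cdot\sigma_j|\le\pi\ \text{ for } j=1,\dots,d\}.
\]

\begin{lm}\label{gauss}
We have $\|H_\theta^n\|\le Ce^{-cn|\theta|^2}$ for all $\theta\in D$ and $n\ge0$.
\end{lm}

\begin{proof}
By (F1) and $\Gamma$-invariance, there are $N\ge1$ and $\delta>0$ such that $p(N,x,x)\ge\delta$
and $p(N,x,\sigma_jx)\ge\delta$ for all $x$ and $j$. By \eqref{paths}, each row of $H_\theta^N$ is
made up of terms whose moduli add up to $1$. Two of them lie in the diagonal entry, have modulus at
least $\delta$, and differ in phase by $\theta\cdot\sigma_j$. Choosing $j$ to maximize
$|\theta\cdot\sigma_j|$, we get
\[
\|H_\theta^N\|\le1-2\delta+\delta|1+e^{i\theta\cdot\sigma_j}|
=1-2\delta\Big(1-\cos\frac{\theta\cdot\sigma_j}2\Big)\le e^{-c|\theta|^2}.
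\]
The lemma follows, since $\|H_\theta\|\le1$ and $D$ is bounded.
\end{proof}

\subsection{The Hermite moments}

Write $A(s)^n=\sum_{k\ge0}W_k(n)$, with $W_k(n)$ homogeneous of degree $k$ in $s$. We have
\[
A(s)^n(x_0,y_0)=\E_x\big[e^{s\cdot M_n-n\,s\cdot s/2};\ \pi(w_n)=y_0\big],
\]
so the coefficients of $W_k(n)$ are expectations of Hermite polynomials of $M_n$.
The entry $W_k(n)(x_0,y_0)$ vanishes unless
\begin{equation}\label{adm0}
n\equiv\iota(y_0)-\iota(x_0)\pmod{K_0}.
\end{equation}

\begin{lm}\label{moment}
For each $k$ there is a matrix $P_k(n)$, homogeneous of degree $k$ in $s$ and polynomial of degree
at most $k/3$ in $n$, such that
\begin{equation}\label{WP}
W_k(n)(x_0,y_0)=K_0P_k(n)(x_0,y_0)+O(e^{-cn}|s|^k)
\end{equation}
whenever \eqref{adm0} holds. Moreover $P_0=\Pi$. In particular,
$\|W_k(n)\|\le C(n+1)^{k/3}|s|^k$ for all $n\ge0$, with $C$ depending on $k$.
\end{lm}

\begin{proof}
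The identity $A^{n+1}=A^nA$ reads
\[
W_k(n+1)=W_k(n)L+\sum_{j=1}^kW_{k-j}(n)A_j .
\]
So the finitely many coefficients of $W_0(n),\dots,W_k(n)$ evolve under a fixed block triangular
matrix whose diagonal blocks all equal $L$. By the Jordan normal form,
$W_k(n)=\sum_\lambda\lambda^nP_{k,\lambda}(n)$ for large $n$, where $\lambda$ runs over the non-zero
eigenvalues of $L$ and each $P_{k,\lambda}$ is polynomial in $n$. Put $P_k=P_{k,1}$.

By (F2), on each residue class modulo $K_0$ the terms with $|\lambda|=1$ add up to a polynomial
in $n$, and the other terms are exponentially small. The sum of these $K_0$ polynomials is $K_0P_k$.
In the entry $(x_0,y_0)$, all of them vanish except the one for the class \eqref{adm0}.
This proves \eqref{WP}, and shows that $P_k$ has real coefficients.

It remains to bound the degree. By \eqref{key}, $A^n(\one+u)$ agrees with $\one+u$ in degrees
at most $2$ in $s$. The sequences $n^a\lambda^n$ are linearly independent, so this relation and the
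relation $A^{n+1}=A^nA$ pass to the components with $\lambda=1$. For the formal series
$P=\sum_kP_k$, we obtain $P(n+1)=P(n)A$ and
\begin{equation}\label{mass}
P_0\one=\one,\qquad P_1\one=0,\qquad P_2\one+P_0u=u .
\end{equation}
Write $\nabla P(n)=P(n+1)-P(n)$. Multiply $P(n+1)=P(n)A$ on the right by $\one+u$, and separately
by $G$. By \eqref{key} and \eqref{G}, the results in degree $k$ are
\begin{align}
\nabla(P_k\one+P_{k-2}u)&=\sum_{j=3}^kP_{k-j}\,r_j\qquad(k\ge3),\label{rec1}\\
P_k+(\nabla P_k)G&=(P_k\one)\,m+\sum_{j=1}^kP_{k-j}A_jG\qquad(k\ge0).\label{rec2}
\end{align}
Assume that $\deg_nP_l\le l/3$ for all $l<k$. Then $\deg_n(P_k\one)\le k/3$, by \eqref{mass} if
$k\le2$ and by \eqref{rec1} if $k\ge3$. So the right side of \eqref{rec2} has degree at most $k/3$.
The left side has the same leading term as $P_k$, because $\nabla$ lowers the degree.
This completes the induction. For $k=0$, \eqref{rec2} now gives $P_0=\Pi$.
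\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $J$ and put $R=3J+6$. Let $\theta\in D$ and $s=i\theta$, and let $T_n=\sum_{k<R}W_k(n)$ be the
Taylor polynomial of $A^n$.

\medskip
\noindent{\bf Step 1.} We estimate the Taylor remainder. For $0\le l<n$, Lemma \ref{moment} and
Taylor's theorem for the single matrix $A$ on the bounded set $D$ give
\[
\|T_lA-T_{l+1}\|=\Big\|\sum_{k<R}W_k(l)\Big(A-\sum_{j<R-k}A_j\Big)\Big\|\le Cn^{R/3}|\theta|^R .
\]
Since $T_0=I$, we have
\[
A^n-T_n=\sum_{l=0}^{n-1}(T_lA-T_{l+1})A^{n-1-l}.
\]
For $0\le l\le n$, Lemma \ref{gauss} with $c\le1/2$ gives
\[
e^{-n|\theta|^2/2}\|A^l\|=e^{-(n-l)|\theta|^2/2}\|H_\theta^l\|\le Ce^{-cn|\theta|^2}.
\]
Hence, on all of $D$,
\begin{equation}\label{rem}
\big\|H_\theta^n-e^{-n|\theta|^2/2}\,T_n\big\|\le Cn^{1+R/3}|\theta|^Re^{-cn|\theta|^2}.
\end{equation}
The integral of the right side over $\R^d$ is $Cn^{1-R/6-d/2}=Cn^{-(J+d)/2}$.

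\medskip
\noindent{\bf Step 2.} We invert the Fourier series. Assume \eqref{adm}. Then only
$\sigma\in\Gamma_1$ contribute to \eqref{paths}, and $e^{i\theta\cdot\sigma}$ has mean zero on $D$
for $\sigma\in\Gamma_1\setminus\{0\}$. Thus, using \eqref{index},
\[
p(n,x,y)=\frac1{|D|}\int_De^{-i\theta\cdot z}H_\theta^n(x_0,y_0)\,d\theta,
\qquad\frac1{|D|}=\frac{K\,\vol}{K_0(2\pi)^d}.
\]
Insert \eqref{rem} and \eqref{WP}. Then extend the Gaussian integral from $D$ to $\R^d$, which
costs $O(e^{-cn})$. We obtain
\[
p(n,x,y)=\frac{K\,\vol}{(2\pi)^d}\int_{\R^d}e^{-i\theta\cdot z-n|\theta|^2/2}
\sum_{k<R}P_k(n)(x_0,y_0)\,d\theta+O(n^{-(J+d)/2}).
\]

Write $P_k(n)=\sum_{a\le k/3}n^aP_k^{[a]}$ and replace $\theta$ by $\theta/\sqrt n$.
Apart from the Jacobian $n^{-d/2}$, the term $P_k^{[a]}$ then carries the factor $n^{-j/2}$ with
$j=k-2a$. The terms with $j\ge J$ go into the error, uniformly in $z$.
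The condition $a\le k/3$ means $a\le j$, so $k\le3j$. Hence, for $j<J$, the restriction $k<R$
removes nothing, and the coefficient of $n^{-j/2}$ is $m(y)F_j(i\theta)$, where
\begin{equation}\label{F}
F_j(s)=\frac1{m(y)}\sum_{a=0}^jP_{j+2a}^{[a]}(x_0,y_0).
\end{equation}
The polynomial $F_j$ has degree at most $3j$ and the parity of $j$, and $F_0=1$.

Let $\Delta=-\sum_l\partial_l^2$ be the positive Laplacian. For every polynomial $F$,
\[
(2\pi)^{-d/2}\int_{\R^d}e^{-i\theta\cdot\xi-|\theta|^2/2}F(i\theta)\,d\theta
=e^{-|\xi|^2/2}\,(e^{\Delta/2}F)(\xi),
\]
where the series $e^{\Delta/2}F$ terminates. Indeed, for $F(s)=e^{b\cdot s}$ both sides equal
$e^{-|\xi-b|^2/2}$, and one differentiates at $b=0$. Taking $\xi=z/\sqrt n$ proves \eqref{all} with
\begin{equation}\label{Q}
Q_j=e^{\Delta/2}F_j .
\end{equation}

\medskip
\noindent{\bf Step 3.} Take $J=3$ and $|z|\le Cn^{1/6}$, so that $\xi=O(n^{-1/3})$.
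Since $Q_1$ is odd and $Q_2$ is even,
\[
Q_1(\xi)=\xi\cdot\operatorname{grad}Q_1(0)+O(n^{-1}),\qquad Q_2(\xi)=Q_2(0)+O(n^{-2/3}).
\]
This gives \eqref{first} with
\begin{equation}\label{a1Q}
a_1=z\cdot\operatorname{grad}Q_1(0)+Q_2(0),
\end{equation}
and the proof of Theorem \ref{main} is complete. \qed

\subsection{The first coefficient}

With $r_3,r_4$ as in \eqref{key}, define the rows
\[
\psi_1=mA_1G,\qquad\psi_2=(mA_2+\psi_1A_1)G
\]
and the scalars
\[
b_1=\frac{\psi_1(y_0)}{m(y_0)},\qquad b_2=u(x_0)+\frac{\psi_2(y_0)}{m(y_0)},\qquad
\mu_3=mr_3,\qquad\mu_4=mr_4+\psi_1r_3 .
\]
Each is a homogeneous polynomial in $s$ whose degree is its subscript.

\begin{tm}\label{a1}
The coefficient in \eqref{first} is
\[
a_1(x_0,y_0;z)=b_1(z)+\tfrac12(\Delta\mu_3)(z)+\tfrac12\Delta b_2
+\tfrac18\Delta^2(\mu_4+b_1\mu_3)+\tfrac1{96}\Delta^3(\mu_3^2).
\]
\end{tm}

\begin{proof}
Since $P_0=\one m$ and $mu=0$, equations \eqref{mass} and \eqref{rec2} give
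$P_1=\one\psi_1$ and $P_2=um+\one\psi_2$. For $k=3,4,6$ in turn, compare the highest powers of $n$,
first in \eqref{rec1} and then in \eqref{rec2}:
\begin{align*}
P_3^{[1]}\one&=P_0r_3=\mu_3\one,&P_3^{[1]}&=\mu_3\Pi,\\
P_4^{[1]}\one&=P_0r_4+P_1r_3=\mu_4\one,&P_4^{[1]}&=\mu_4\Pi+\mu_3\one\psi_1,\\
2P_6^{[2]}\one&=P_3^{[1]}r_3=\mu_3^2\one,&P_6^{[2]}&=\tfrac12\mu_3^2\Pi .
\end{align*}
By \eqref{F}, $F_1=b_1+\mu_3$ and $F_2=b_2+\mu_4+b_1\mu_3+\frac12\mu_3^2$.
Now apply \eqref{Q} and \eqref{a1Q}.
\end{proof}

\begin{re}\label{corr}
Write $\mu_3=\frac16\sum\tau_{ijk}s_is_js_k$ with $\tau$ symmetric. Of the $15$ pairings of the six
indices in $\mu_3^2$, nine take a trace in each factor and six do not. Hence
\begin{equation}\label{pair}
\tfrac1{96}\Delta^3(\mu_3^2)=-\tfrac18\sum_{i,j,k}\tau_{iij}\tau_{jkk}
-\tfrac1{12}\sum_{i,j,k}\tau_{ijk}^2 .
\end{equation}
The formula printed in \cite[Theorem 6.8]{IKK} counts all $15$ pairings as being of the first type,
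and needs this correction when $d\ge2$; see Subsection 6.1. Also, $\mathfrak q_{ij}$ in its second
sum should read $\mathfrak q_{iij}$, as in the computation preceding it. Neither point affects
the statement of \cite[Theorem 2.5]{IKK}.
\end{re}

\section{Examples}

\subsection{The triangular lattice}

Give the steps $(1,0)$, $(0,-1)$, $(-1,1)$ in $\Z^2$ probability $\frac16+\frac\kappa2$ each, and
their opposites probability $\frac16-\frac\kappa2$ each, where $0\le\kappa\le\frac13$.
These walks belong to the class studied in \cite{IKT}. The quotient has one vertex, so $G=0$ and
$b_1=b_2=0$. We have $\rho=0$ and $\vol=\sqrt3$, and the six steps form a regular hexagon of radius
$\sqrt2$. With the first axis along the first step,
\[
\mu_3=\frac{\sqrt2\,\kappa}4(s_1^3-3s_1s_2^2),\qquad\mu_4=-\frac{(s\cdot s)^2}{16}.
\]
Here $\tau$ is traceless and $\sum\tau_{ijk}^2=18\kappa^2$. Theorem \ref{a1} gives
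$a_1=-\frac12-\frac32\kappa^2$, in agreement with the formula for this lattice in
\cite[Subsection 7.2]{IKK}.

For $\kappa=\frac13$ the period is $3$ and $a_1=-\frac23$. Stirling's formula confirms this:
for $n=3l$,
\[
2\pi n\,p(n,x,x)=2\pi n\,\frac{(3l)!}{27^l(l!)^3}=3\sqrt3\,\Big(1-\frac2{3n}+O(n^{-2})\Big).
\]
Without the second sum in \eqref{pair}, one would get $a_1=-\frac12$.

\subsection{A walk with a non-zero corrector}

Consider the walk on $\Z$, with $\Gamma=2\Z$, which makes a simple random walk step from even sites.
At odd sites it makes such a step with probability $\frac12$ and otherwise stays put. Then $K=1$,
$m=(\frac13,\frac23)$ and $\vol=\sqrt6$. One finds
\[
u=\big(\tfrac16,-\tfrac1{12}\big)^{\!\top}s^2,\quad\psi_1=0,\quad
\psi_2=\big(\tfrac1{18},-\tfrac1{18}\big)s^2,\quad\mu_3=0,\quad\mu_4=-\tfrac1{24}s^4 .
\]
For $x=y=0$ we get $b_2=s^2/3$ and $a_1=-\frac13-\frac18$, so that
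\[
p(n,0,0)=(3\pi n)^{-1/2}\Big(1-\frac{11}{24n}+O(n^{-3/2})\Big).
\]
The same expansion results from the singularity at $\zeta=1$ of the generating function
\[
\sum_{n\ge0}p(n,0,0)\,\zeta^n=\Big(\frac{2-\zeta}{(1-\zeta)(2+\zeta)}\Big)^{1/2}.
\]

\end{document}
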